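\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title[Cross-ratios, triples and intersection numbers]{H\"older cross-ratios, triples at infinity and intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonahon and \v Sari\'c defined a geometric intersection number for cross-ratio functions on a closed surface that are H\"older regular with exponent greater than $\frac34$. They showed that, on tangent vectors to the Teichm\"uller space, it gives a multiple of the Weil--Petersson metric. We give a shorter proof. The cocompact action on triples of points at infinity provides an explicit series for the intersection number, and an averaging argument shows that all choices lead to the same sum. The proof works for every exponent greater than $\frac12$, and shows that the auxiliary complex structure has no effect on the result.
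\end{abstract}

\maketitle

Let $S$ be a closed oriented surface of genus at least $2$. Its fundamental group $\Gamma$ acts on the circle at infinity $\partial_\infty\widetilde S$ of the universal cover. Following Bonahon and \v Sari\'c \cite{BS}, we call \emph{cross-ratio function} a real function $\alpha(I,J)$ of two intervals $I$, $J\subset\partial_\infty\widetilde S$ with disjoint closures, which is $\Gamma$--invariant and finitely additive in each variable. No symmetry is assumed. Examples include the \emph{measure geodesic currents}, that is, the $\Gamma$--invariant Radon measures on the space of geodesics of $\widetilde S$. The \emph{intersection number} of two such measures \cite{Bon1} is the mass that their product gives to the space of pairs of crossing geodesics, taken modulo $\Gamma$.

A point $m$ of the Teichm\"uller space $\T(S)$ identifies $\partial_\infty\widetilde S$ with the unit circle, and so determines the \emph{Liouville current}
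$$
L_m\bigl([a,b],[c,d]\bigr)=\log\frac{(a-c)(b-d)}{(a-d)(b-c)}.
$$
Differentiating $L_m(I,J)$ along a tangent vector $V\in T_{m_0}\T(S)$ gives a cross-ratio function $L_V$, which in general is not a measure. The substitute for countable additivity introduced in \cite{BS} is the following condition: $\alpha$ is \emph{$\nu$--H\"older regular} with respect to $m_0$ if, for some $c_0$, $c_1>0$,
$$
|\alpha(I,J)|\leq c_0\,L_{m_0}(I,J)^\nu\quad\text{whenever}\quad L_{m_0}(I,J)\leq c_1.
$$

The main theorem of \cite{BS} (Theorems 1 and 13 there) constructs an intersection number for two such cross-ratios when $\nu>\frac34$. It is the sum of a series attached to a fundamental domain and to a subdivision of this domain into boxes. The theorem asserts that the series converges, that its sum depends on neither choice, and that it is locally constant in $m_0$. We give a short proof of a stronger statement.

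\begin{thm}\label{thm:Main}
Two cross-ratio functions $\alpha$, $\beta$ that are $\nu$--H\"older regular with respect to $m_0$, with $\nu>\frac12$, have a well-defined intersection number $i(\alpha,\beta)$, in the sense of Theorem~{\upshape\ref{thm:Precise}}. It depends neither on $m_0$ nor on $\nu$. When $\nu>\frac34$, each of the series used in \cite{BS} converges absolutely to $i(\alpha,\beta)$.
\end{thm}

We also reprove the applications given in \cite{BS}.

\begin{prop}\label{prop:Regular}
For every $V\in T_{m_0}\T(S)$ and every $\nu\in(0,1)$, the cross-ratio $L_V$ is $\nu$--H\"older regular with respect to $m_0$.
\end{prop}

\begin{thm}\label{thm:Derivative}
If the differentiable curves $t\mapsto m_t$ and $u\mapsto n_u$ in $\T(S)$ pass through $m_0=n_0$ with velocities $V$ and $W$, then
$$
\frac{\partial}{\partial t}\frac{\partial}{\partial u}\, i(L_{m_t},L_{n_u})\Big|_{t=u=0}=i(L_V,L_W),
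$$
where the intersection number on the left is that of measure geodesic currents.
\end{thm}

By the work of Thurston and Wolpert \cite{Wol}, expressed in terms of currents in \cite{Bon2}, the function $n\mapsto i(L_m,L_n)$ has a critical point at $n=m$, where its Hessian is $c$ times the Weil--Petersson metric for a constant $c=c(S)>0$. Differentiating the critical point equation along the diagonal $n=m$ shows that the mixed derivative above is the opposite of this Hessian. As in \cite{BS}, Theorem~\ref{thm:Derivative} therefore gives:

\begin{thm}
For all $V$, $W\in T_{m_0}\T(S)$, we have $i(L_V,L_W)=-c\,\langle V,W\rangle_{\mathrm{WP}}$. \qed
\end{thm}

The proof in \cite{BS}, which is the only earlier one known to us, fills a $4$--dimensional domain with near-cubes, and counts these with the help of the Minkowski dimension of the frontier. Further counts are needed to compare two subdivisions and two domains. We replace these counts by two observations. First, if one forgets one of the four end points of two crossing geodesics, the action of $\Gamma$ becomes cocompact. This gives a fundamental domain in which only finitely many plane triangles remain to be subdivided. Second, averaging over small translations turns a sum over boxes into an ordinary integral, in which the subdivision is no longer visible.

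The ingredients have precedents. The space of triples is a classical model for the unit tangent bundle, and Hamenst\"adt \cite[Lemma~2.8]{Ham} expresses certain intersection numbers of measure currents as integrals of H\"older cocycles over that bundle. The series attached to our triangles are Stieltjes integrals in the sense of Young \cite{You}, and $\frac12$ is his threshold. Summability conditions on Whitney decompositions were used by Harrison and Norton \cite{HN} to integrate over fractal boundaries; see Bouafia \cite{Bou} for a general theory of additive H\"older set functions, whose threshold in dimension $4$ is $\frac34$. Finally, Proposition~\ref{prop:Regular} and Theorem~\ref{thm:Derivative} are proved by complexifying the Liouville current, an idea due to Otal \cite{Ota}; Lemma~\ref{lem:Holomorphic} is a variant of estimates of Dong and \v Sari\'c \cite{DS}. None of the results mentioned in this paragraph is assumed below.

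\section{Sums over double boxes}

We write $X\prec Y$ when $X$ is at most a constant times $Y$, and $X\asymp Y$ when $X\prec Y\prec X$. Use $m_0$ to identify $\widetilde S$ with the unit disk, and $\Gamma$ with a cocompact Fuchsian group. Let $|I|$ be the length of an interval $I$ of the unit circle.

The space $G$ of oriented geodesics consists of the pairs $(x,y)$ of distinct points of the circle, and $L=L_{m_0}$ is the measure $|dx|\,|dy|/|x-y|^2$ on $G$. A \emph{box} is a product $I\times J$ of two intervals with disjoint closures. If $\alpha$ is $\nu$--H\"older regular and if $E\subset G$ is compact, then
\begin{equation}\label{eq:Local}
|\alpha(I,J)|\prec\bigl(|I|\,|J|\bigr)^\nu\quad\text{for all boxes } I\times J\subset E.
\end{equation}
Indeed $L(I,J)\asymp|I|\,|J|$ for these boxes, and each of them splits into a bounded number of boxes of Liouville mass at most $c_1$. By \eqref{eq:Local}, the number $\alpha(I,J)$ is a continuous function of the end points of $I$ and $J$, and it does not matter whether these are included. From now on all intervals are therefore of the form $[x,y)$, for the counterclockwise orientation.

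Write a point of $G\times G$ as $(a,b,c,d)$, where the first geodesic is $(a,c)$ and the second is $(b,d)$. For a product of two boxes $B=I_1\times I_2\times I_3\times I_4$, set
$$
\alpha\times\beta(B)=\alpha(I_1,I_3)\,\beta(I_2,I_4),\qquad |B|=|I_1|\,|I_2|\,|I_3|\,|I_4|.
$$
Call a subset of $G\times G$ \emph{bounded} if it is relatively compact. When $B$ stays in a bounded set, and $\alpha$ and $\beta$ are $\nu$--H\"older regular,
\begin{equation}\label{eq:Product}
L\times L(B)\asymp|B|\qquad\text{and}\qquad|\alpha\times\beta(B)|\prec|B|^\nu.
\end{equation}

Let $DG\subset G\times G$ be the set of pairs of crossing geodesics. Thus $(a,b,c,d)\in DG$ when the four points are distinct and occur in this cyclic order, for one of the two orientations of the circle. A \emph{double box} is a product of two boxes that is contained in $DG$. We say that a countable family $\B$ of double boxes
\begin{itemize}
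\item \emph{decomposes} a set $X$ if $\sum_{B\in\B}1_B=1_X$ Lebesgue almost everywhere;
\item is a \emph{tiling} if the $\gamma B$, with $\gamma\in\Gamma$ and $B\in\B$, decompose $DG$;
\item is \emph{$\nu$--summable} if its union is bounded and $\sum_{B\in\B}|B|^\nu<\infty$.
\end{itemize}
For a $\nu$--summable family, \eqref{eq:Product} shows that the series
$$
i_\B(\alpha,\beta)=\sum_{B\in\B}\alpha\times\beta(B)
$$
converges absolutely. We will show that $\nu$--summable tilings exist when $\nu>\frac12$, and that they all give the same sum.

\section{A tiling built from triples}

Let $T$ be the space of triples $(a,b,c)$ of distinct points of the circle. The M\"obius group of the disk acts simply transitively on each of its two components. Hence the action of $\Gamma$ on $T$ is free, properly discontinuous and cocompact. A \emph{triple box} is a product of three intervals with pairwise disjoint closures.

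\begin{lem}\label{lem:Triples}
There is a finite family $\Q$ of triple boxes whose $\Gamma$--translates partition $T$.
\end{lem}

\begin{proof}
Choose triple boxes $U_1,\dots,U_k$ whose translates cover $T$, each disjoint from its own nontrivial translates. Remove from $U_j$ all translates of $U_1,\dots,U_{j-1}$. Only finitely many of them meet $U_j$, so what remains is a finite disjoint union of triple boxes.
\end{proof}

This property of $\Q$ does not involve $m_0$, and we fix $\Q$ once and for all. The projection $p\colon DG\to T$ given by $p(a,b,c,d)=(a,b,c)$ is equivariant. Therefore the translates of
$$
D=\bigcup_{Q\in\Q}p^{-1}(Q)
$$
partition $DG$.

\begin{lem}\label{lem:Tiling}
The set $D$ has a partition $\B_0$ into double boxes which is $\nu$--summable for every $\nu>\frac12$. In particular, $\B_0$ is a tiling.
\end{lem}

\begin{proof}
Let $Q=I\times J\times K\in\Q$. Travel around the circle in the direction in which $I$, $J$, $K$ follow one another, and let $M$ be the gap from $K$ to $I$. Given $(a,b,c)\in Q$, the point $(a,b,c,d)$ is in $DG$ in exactly three cases:
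$$
d\in M,\qquad d\in I\text{ comes before }a,\qquad d\in K\text{ comes after }c.
$$
In particular $(a,c)$ and $(b,d)$ stay in the boxes $I\times K$ and $J\times(K\cup M\cup I)$, so that $p^{-1}(Q)$ is bounded.

Let $\mathcal D(I)$ consist of $I$ and of the intervals obtained from it by repeated bisection. Denote by $P^-$ and $P^+$ the first and second halves of an interval $P$. Two distinct points of $I$ lie in opposite halves of exactly one $P\in\mathcal D(I)$, and similarly for $K$. Hence $p^{-1}(Q)$ is the disjoint union of $I\times J\times K\times M$ and of the double boxes
$$
P^+\times J\times K\times P^-\quad\bigl(P\in\mathcal D(I)\bigr),\qquad
I\times J\times P^-\times P^+\quad\bigl(P\in\mathcal D(K)\bigr).
$$
The $n$--th generation contributes $2^{n+1}$ double boxes with $|B|\prec4^{-n}$, and $\sum_n2^n4^{-n\nu}$ converges for $\nu>\frac12$.
\end{proof}

With this notation, $i_{\B_0}(\alpha,\beta)$ is the sum over the finitely many $Q\in\Q$ of
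\begin{equation}\label{eq:Formula}
\begin{split}
\alpha(I,K)\,\beta(J,M)&+\sum_{P\in\mathcal D(I)}\alpha(P^+,K)\,\beta(J,P^-)\\
&+\sum_{P\in\mathcal D(K)}\alpha(I,P^-)\,\beta(J,P^+).
\end{split}
\end{equation}

\section{Independence of the choices}

In this section, $\alpha$ and $\beta$ are $\nu$--H\"older regular with respect to $m_0$, and $\nu>\frac12$.

\begin{lem}\label{lem:Average}
If two $\nu$--summable families $\B$ and $\B'$ decompose the same set $X$, then $i_\B(\alpha,\beta)=i_{\B'}(\alpha,\beta)$.
\end{lem}

\begin{proof}
We may take for $X$ the union of all the boxes of $\B$ and $\B'$, which is bounded. Use angular coordinates, and let $\epsilon>0$ be small enough that $X+[0,\epsilon]^4$ stays in a fixed compact subset of $G\times G$. Then
$$
\rho_\epsilon(x)=\epsilon^{-4}\,\alpha\times\beta\bigl(x+[0,\epsilon)^4\bigr)
$$
is a bounded continuous function on $X$.

If $\lambda([x,y))=f(y)-f(x)$ with $f$ continuous, then for every interval $I=[u,v)$,
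$$
\int_I\lambda\bigl(x+[0,\epsilon)\bigr)\,dx=\int_v^{v+\epsilon}f-\int_u^{u+\epsilon}f=\int_0^\epsilon\lambda(I+s)\,ds.
$$
Applying this to each of the four variables in turn gives, for every double box $B\subset X$,
$$
\int_B\rho_\epsilon(x)\,dx=\epsilon^{-4}\int_{[0,\epsilon]^4}\alpha\times\beta(B+s)\,ds.
$$
The right side tends to $\alpha\times\beta(B)$ as $\epsilon\to0$, by continuity. It is $\prec|B|^\nu$ in absolute value, uniformly in $\epsilon$, by \eqref{eq:Product}. Dominated convergence for series now gives
$$
i_\B(\alpha,\beta)=\lim_{\epsilon\to0}\sum_{B\in\B}\int_B\rho_\epsilon(x)\,dx=\lim_{\epsilon\to0}\int_X\rho_\epsilon(x)\,dx,
$$
and the same holds for $\B'$.
\end{proof}

\begin{lem}\label{lem:Move}
For every $\nu$--summable tiling $\B$, we have $i_\B(\alpha,\beta)=i_{\B_0}(\alpha,\beta)$.
\end{lem}

\begin{proof}
We cut the boxes of $\B$ and move the pieces into $D$.

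First cut every side $I$ of every $B\in\B$ at the points at distance $2^{-k}|I|$ from one of its ends, for all $k\geq1$. This multiplies $\sum|B|^\nu$ by the constant $\bigl(2\sum_{k\geq2}2^{-k\nu}\bigr)^4$, so it does not change $i_\B(\alpha,\beta)$, by Lemma~\ref{lem:Average}. We may thus assume that, in each $B=I_1\times I_2\times I_3\times I_4\in\B$, the side $I_j$ is at angular distance at least $|I_j|$ from the other three.

Consider on $T$ the Riemannian metric
$$
\Bigl(\frac{|b-c|\,|da|}{|a-b|\,|a-c|}\Bigr)^2+\Bigl(\frac{|c-a|\,|db|}{|b-c|\,|b-a|}\Bigr)^2+\Bigl(\frac{|a-b|\,|dc|}{|c-a|\,|c-b|}\Bigr)^2.
$$
The identity $|\gamma x-\gamma y|^2=|\gamma'(x)|\,|\gamma'(y)|\,|x-y|^2$ shows that it is M\"obius invariant, and hence complete. On $p(B)=I_1\times I_2\times I_3$, the coefficient of $|da|$ is at most $|a-b|^{-1}+|a-c|^{-1}\leq\pi/|I_1|$, and similarly for $|db|$ and $|dc|$. So $p(B)$ has diameter at most $3\pi$, and some element of $\Gamma$ moves it into a fixed compact subset of $T$. It follows that $p(B)$ meets at most $N$ of the translates $\gamma Q$ with $Q\in\Q$, where $N$ is independent of $B$.

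The intersection of two intervals has at most two components, so each $B\cap p^{-1}(\gamma Q)$ is a disjoint union of at most $8$ double boxes $B'$. Replace each of these by $\gamma^{-1}B'\subset D$. The resulting family $\B'$ is a tiling contained in $D$, and therefore decomposes $D$. It is $\nu$--summable, because each $B$ has at most $8N$ pieces and, by \eqref{eq:Product},
$$
|\gamma^{-1}B'|\asymp L\times L(\gamma^{-1}B')=L\times L(B')\prec|B|.
$$
Finite additivity and invariance give $i_\B(\alpha,\beta)=i_{\B'}(\alpha,\beta)$, and Lemma~\ref{lem:Average} gives $i_{\B'}(\alpha,\beta)=i_{\B_0}(\alpha,\beta)$.
\end{proof}

We can now state the precise form of Theorem~\ref{thm:Main}.

\begin{thm}\label{thm:Precise}
Let $\alpha$ and $\beta$ be $\nu$--H\"older regular with respect to $m_0$, with $\nu>\frac12$. Then $\nu$--summable tilings $\B$ exist, and the series
$$
i(\alpha,\beta)=\sum_{B\in\B}\alpha\times\beta(B)
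$$
converges absolutely to the same number for all of them. This number is also the same for all $m_0$ and $\nu$ that satisfy the hypothesis.
\end{thm}

\begin{proof}
After Lemmas~\ref{lem:Tiling} and \ref{lem:Move}, only the last assertion remains. The exponent does not appear in \eqref{eq:Formula}, and $m_0$ enters only through the bisections.

Cut $I$ into arbitrary consecutive intervals $I_1,\dots,I_n$. The triangle of pairs $(a,d)\in I\times I$ with $d$ before $a$ splits into the rectangles $I_k\times I_j$ with $j<k$, and one smaller triangle for each $I_k$. Subdivide the latter by means of $\mathcal D(I_k)$. By \eqref{eq:Product}, its contribution is $\prec\sum_l2^l\bigl(2^{-l}|I_k|\bigr)^{2\nu}\prec|I_k|^{2\nu}$ in absolute value. Lemma~\ref{lem:Average} then gives
$$
\sum_{P\in\mathcal D(I)}\alpha(P^+,K)\,\beta(J,P^-)=\sum_{j<k}\alpha(I_k,K)\,\beta(J,I_j)+O\Bigl(\sum_k|I_k|^{2\nu}\Bigr).
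$$
Since $2\nu>1$, the left side is the limit of the finite sums on the right as the mesh of the partition tends to $0$. These finite sums do not involve $m_0$. By uniform continuity, neither does the condition that the mesh tend to $0$. The same argument applies to the series over $\mathcal D(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
It remains to observe that the families used in \cite{BS} are $\nu$--summable tilings. Each of them partitions a bounded open set $\Omega\subset DG$ which maps injectively onto a dense subset of $DG/\Gamma$, and whose frontier has Minkowski dimension at most $\kappa<4$, hence measure zero. Its $n$--th generation consists of $\prec r^{-\kappa n}$ double boxes with sides $\prec R^n$, where the parameters are required to satisfy $r^{-\kappa}R^{4\nu}<1$. (Such data exist for $\nu>\frac34$. The interior of $D$ has its frontier in finitely many hyperplanes, so its maximal dyadic cubes will do, with $r=R=\frac12$ and $\kappa$ close to $3$.)

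Such a family is $\nu$--summable, since $\sum|B|^\nu\prec\sum_n(r^{-\kappa}R^{4\nu})^n$. If two geodesics meet a given compact set and cross at an angle bounded away from $0$ and $\pi$, their crossing point stays in a compact set. So the translates of $\overline\Omega$ are locally finite in $DG$, and by density they cover $DG$. As the frontier of $\Omega$ has measure zero, the family is a tiling.
\end{proof}

\section{The holomorphic estimate}

Choose $\Gamma$--invariant Beltrami coefficients $\mu_1,\dots,\mu_q$ on the disk that represent a real basis of $T_{m_0}\T(S)$, and extend them to the Riemann sphere by reflection in the unit circle. For small $z\in\C^q$, let $f_z$ be the quasiconformal homeomorphism of the sphere that fixes $0$, $1$, $\infty$ and has Beltrami coefficient $\sum z_j\mu_j$. We use three classical facts.
\begin{enumerate}
\item[(a)] For each $x\in\C$, the point $f_z(x)$ depends holomorphically on $z$ \cite{AB}.
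\item[(b)] For real $z$, the map $f_z$ preserves the disk and conjugates $\Gamma$ to a Fuchsian group. The resulting map $z\mapsto m(z)\in\T(S)$ is a smooth chart near $m_0$ \cite{GL}.
\item[(c)] For $0<\nu<1$, the $\frac1\nu$--quasiconformal homeomorphisms of the sphere that fix $0$, $1$, $\infty$ form a compact family for uniform convergence, and are uniformly $\nu$--H\"older on compact subsets of $\C$ \cite[Chapter~II]{LV}.
\end{enumerate}

\begin{lem}\label{lem:Holomorphic}
Let $0<\nu<1$ and let $E\subset G$ be compact. There is a ball $U$ about $0$ in $\C^q$ such that, for every box $I\times J\subset E$, the function $z\mapsto L_{m(z)}(I,J)$ has a holomorphic extension $L_z(I,J)$ to $U$, with
$$
|L_z(I,J)|\prec\bigl(|I|\,|J|\bigr)^\nu
$$
uniformly in $z$, $I$ and $J$.
\end{lem}

\begin{proof}
Choose $U$ so that $f_z$ is $\frac1\nu$--quasiconformal for $z\in U$. Let $I=[a,b)$ and $J=[c,d)$, and write $x_z=f_z(x)$. For real $z$,
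$$
L_{m(z)}(I,J)=\log(1+Y_z),\qquad\text{where}\quad Y_z=\frac{(a_z-b_z)(c_z-d_z)}{(a_z-d_z)(b_z-c_z)}.
$$
By (a), $Y_z$ is holomorphic on $U$. By (c), its numerator is $\prec(|I|\,|J|)^\nu$ in absolute value, and its denominator is bounded away from $0$ because $(a,d)$ and $(b,c)$ lie in $E$. If $I$ and $J$ are short enough, then $|Y_z|\leq\frac12$ and the principal logarithm provides the extension. Every box in $E$ splits into a bounded number of boxes with sides this short.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Regular}]
By Lemma~\ref{lem:Holomorphic} and Cauchy's inequality, the derivative $L_V$ exists and satisfies \eqref{eq:Local} for every compact $E$.

Any cross-ratio function with this property is $\nu$--H\"older regular. To see this, it is enough to move every box with $L(I,J)\leq1$ into a fixed compact subset of $G$ by an element of $\Gamma$. The end points of $I$ and $J$ span an ideal quadrilateral. A M\"obius transformation that sends the crossing point of its diagonals to $0$ takes $I\times J$ to a box $I'\times(-I')$, with $-2\log\cos\frac{|I'|}2=L(I,J)\leq1$. All such boxes lie in one compact subset of $G$. Since $\Gamma$ is cocompact in the M\"obius group of the disk, the claim follows.
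\end{proof}

Incidentally, the second paragraph of this proof, combined with (c), shows that a $K$--quasiconformal change of $m_0$ turns $\nu$--H\"older regularity into $\frac\nu K$--H\"older regularity. The set of $m_0$ at which Theorem~\ref{thm:Precise} applies to given $\alpha$ and $\beta$ is therefore open.

\section{Proof of Theorem~\ref{thm:Derivative}}

Fix $\nu\in(\frac12,1)$ and a compact set $E\subset G$ with $D\subset E\times E$. By Lemmas~\ref{lem:Tiling} and \ref{lem:Holomorphic}, the series of holomorphic functions
$$
\Phi(z,w)=\sum_{B\in\B_0}L_z\times L_w(B)
$$
converges uniformly on $U\times U$. Its sum is therefore holomorphic, and it may be differentiated term by term.

The translates of the boxes of $\B_0$ partition $DG$ exactly, with no exceptional set. For real $z$ and $w$, countable additivity thus shows that $\Phi(z,w)$ is the intersection number of the measure geodesic currents $L_{m(z)}$ and $L_{m(w)}$. Read $V$ and $W$ in the chart (b). The chain rule, applied first in $u$ and then in $t$, gives
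\begin{align*}
\frac{\partial}{\partial t}\frac{\partial}{\partial u}\,i(L_{m_t},L_{n_u})\Big|_{t=u=0}
&=\partial_z\partial_w\Phi(0,0)(V,W)\\
&=\sum_{B\in\B_0}L_V\times L_W(B).
\end{align*}
By Proposition~\ref{prop:Regular} and Theorem~\ref{thm:Precise}, the last sum is $i(L_V,L_W)$. \qed

\end{document}
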